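\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{maincons}{Main Construction}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cons}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Syp}{\mathrm{Sp}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[The twelfth power of the commutator]{An elementary null-homotopy of the twelfth power of the quaternionic commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The commutator of unit quaternions has order $12$ up to homotopy. P\"uttmann
obtained explicit null-homotopies of $[a,b]^{12}$ and $[a,b^{12}]$ from octonions,
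triality, and horizontal lifts in several homogeneous bundles. We obtain such
null-homotopies from a few closed formulas in the quaternions. The main step is to
deform $a^4b^4a^{-4}$ to $ab^4a^{-1}$ with the help of the map
$z+jw\mapsto z^2+jw^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sph^3\subset\HH$ be the group of unit quaternions and let
$[a,b]=aba^{-1}b^{-1}$. By theorems of Samelson \cite{samelson} and
G.\,W.~Whitehead \cite{whitehead}, this map $\Sph^3\times\Sph^3\to\Sph^3$ is
essential. The class that it defines in $\pi_6(\Sph^3)\approx\Z_{12}$ is in fact a
generator (see \cite{borelserre}, \cite{james}). Thus $12$ is the least positive
exponent $k$ for which $[a,b]^k$ or $[a,b^k]$ can be contracted.

Formulas for such contractions are needed in the work of Barros and Rigas
\cite{barros} on the Hilton--Roitberg non-cancellation phenomenon. The only earlier
construction that we know of is due to P\"uttmann \cite{puttmann}. It passes through
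$\Syp(2)$, $\mathrm{Spin}(7)$, $\mathrm{G}_2$, the Stiefel manifolds $V_{7,2}$ and
$V_{5,2}$, and $\mathrm{SU}(3)$, and some of its stages are defined by lifting other
homotopies horizontally. We reprove his main result without leaving the quaternions.

\begin{maincons}
For each of the two maps
\begin{gather*}
  \Sph^3\times\Sph^3\to\Sph^3,\qquad
  (a,b)\mapsto[a,b]^{12}\quad\text{and}\quad(a,b)\mapsto[a,b^{12}],
\end{gather*}
we give closed formulas for a homotopy to the constant map with value $1$.
\end{maincons}

The two homotopies are assembled in Theorem~\ref{main}. Their verification consists
mainly in checking that a few quaternions are nonzero. It involves no bundles and no
homotopy groups, and it does not depend on any of the results quoted above.

P\"uttmann applies his construction to $\pi_7(\Syp(2))$, to exotic free actions on
$\Sph^7\times\Sph^3$, and to the third stable stem. It enters these applications
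through a null-homotopy of the twelfth power of the characteristic map of
$\Syp(2)\to\Sph^7$. Our formulas provide such a null-homotopy as well
(Corollary~\ref{char}).

\section{Outline of the Main Construction}

We factor $12=3\cdot4$ and show that $a^3$ and $b^4$ commute up to homotopy. The
first step reduces the problem to this statement. It is an explicit form of the
classical bilinearity of the Samelson product (see \cite{whitehead}).

\begin{cons}\label{consB}
For integers $m,n\ge1$ we give a homotopy
$B^{m,n}_s:\Sph^3\times\Sph^3\to\Sph^3$, $s\in[0,1]$, with
\begin{gather*}
  B^{m,n}_0(a,b)=[a,b]^{mn},\qquad B^{m,n}_1(a,b)=[a^m,b^n].
\end{gather*}
\end{cons}

The second step provides two substitutes for the fourth power map. We write
quaternions as $q=z+jw$ with $z,w\in\C$, so that $zj=j\bar z$, and we call $w$ the
\emph{$j$-part} of $q$. For $q\neq0$ put $\sgn q=q/\abs{q}$. The first substitute is
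\begin{gather*}
  \sigma:\HH\to\HH,\qquad \sigma(z+jw)=z^2+jw^2.
\end{gather*}
This map vanishes only at $0$ and satisfies
\begin{gather}\label{weight}
  \sigma(q\lambda)=\sigma(q)\lambda^2=\sigma(q)\sigma(\lambda)
  \qquad\text{for $q\in\HH$, $\lambda\in\C$.}
\end{gather}
Every unit quaternion has the form $ve^{it}\bar v$ with $v\in\Sph^3$ and
$t\in[0,\pi]$. The second substitute is
\begin{gather*}
  \rho:\Sph^3\to\Sph^3,\qquad
  \rho(ve^{it}\bar v)=\sigma(v)\,e^{2it}\,\sigma(v)^{-1}.
\end{gather*}
We check in subsection~\ref{polarsec} that $\rho$ is well defined and continuous.

\begin{cons}\label{consF}
We give a homotopy $F_s:\Sph^3\to\Sph^3$, $s\in[0,2]$, with
\begin{gather*}
  F_0(q)=q^4,\qquad F_1(q)=\sgn\sigma(q),\qquad F_2(q)=\rho(q).
\end{gather*}
\end{cons}

The third step is the decisive one. It interpolates between $\sigma(a)\sigma(v)$ and
$\sigma(av)$, which by \eqref{weight} coincide whenever $v$ is complex.

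\begin{cons}\label{consK}
We give a homotopy $K_s:\Sph^3\times\Sph^3\to\Sph^3$, $s\in[0,1]$, with
\begin{gather*}
  K_0(a,b)=\sigma(a)\rho(b)\sigma(a)^{-1},\qquad K_1(a,b)=\rho(aba^{-1}).
\end{gather*}
\end{cons}

The last two constructions combine to the chain
\begin{gather*}
  a^4b^4a^{-4}\;\sim\;\sigma(a)\rho(b)\sigma(a)^{-1}\;\sim\;\rho(aba^{-1})
  \;\sim\;(aba^{-1})^4=ab^4a^{-1}.
\end{gather*}
In formulas, let
\begin{gather*}
  G_s(a,b)=
  \begin{cases}
    F_s(a)\,F_{2s}(b)\,F_s(a)^{-1}, & 0\le s\le1,\\
    K_{s-1}(a,b), & 1\le s\le2,\\
    F_{6-2s}(aba^{-1}), & 2\le s\le3,
  \end{cases}
\end{gather*}
and let $H_s(a,b)=a^{-1}\,G_s(a,b)\,a\,b^{-4}$.

\begin{thm}\label{main}
The homotopy $H$ deforms $[a^3,b^4]$ to $1$. Consequently, $B^{3,4}$ followed by $H$
is a null-homotopy of $[a,b]^{12}$. If it is preceded by the reverse of $B^{1,12}$,
it becomes a null-homotopy of $[a,b^{12}]$.
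\end{thm}

\begin{proof}
The three pieces of $G$ agree at $s=1$ and $s=2$ by Constructions~\ref{consF}
and~\ref{consK}. From $G_0=a^4b^4a^{-4}$ and $G_3=ab^4a^{-1}$ we get
$H_0=a^3b^4a^{-3}b^{-4}$ and $H_3=1$. The rest follows from
Construction~\ref{consB}.
\end{proof}

Sections~\ref{secB}, \ref{secF}, and~\ref{secK} contain the formulas for $B$, $F$,
and $K$, and thereby complete the Main Construction. Section~\ref{secchar} treats
the characteristic map.

\section{Moving exponents into the commutator}\label{secB}

Here we carry out Construction~\ref{consB}. For $q\in\Sph^3\setminus\{-1\}$ let
$\log q$ be the imaginary quaternion of length less than $\pi$ whose exponential
is~$q$, and put $\log(-1)=\pi i$. For $r\in\R$ set $q^r=\exp(r\log q)$. This is the
usual power if $r$ is an integer, and it is continuous in $(q,r)$ where $q\neq-1$.
Define
\begin{gather*}
  B^{m,n}_s(a,b)=\prod_{l=0}^{n-1}\;\prod_{k=1}^{m}\;
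  b^{sl}a^{s(m-k)}\,[a,b]\,a^{-s(m-k)}b^{-sl},
\end{gather*}
where in both products the index increases from left to right.

\begin{lem}
The map $B^{m,n}$ is a homotopy from $[a,b]^{mn}$ to $[a^m,b^n]$.
\end{lem}

\begin{proof}
Continuity is clear where $a\neq-1$ and $b\ne-1$. Each of the $mn$ factors is
conjugate to $[a,b]$, so
\begin{gather*}
  \abs{B^{m,n}_s(a,b)-1}\le mn\,\abs{[a,b]-1}.
\end{gather*}
Since $[a,b]=1$ if $a=-1$ or $b=-1$, this gives continuity at the remaining points.
The value at $s=0$ is $[a,b]^{mn}$. The value at $s=1$ is $[a^m,b^n]$, by induction
from the identities
\begin{gather*}
  [a^m,b]=a\,[a^{m-1},b]\,a^{-1}\,[a,b],\qquad
  [c,b^n]=[c,b]\;b\,[c,b^{n-1}]\,b^{-1}
\end{gather*}
with $c=a^m$.
\end{proof}

\section{Deformations of the fourth power}\label{secF}

This section carries out Construction~\ref{consF}. All its deformations are built
from straight line segments.

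\subsection{From the fourth power to $\sigma$}
For $q=z+jw$ and $s\in[0,1]$ set
\begin{gather*}
  R_s(q)=(1-s)\,q^2+s\,(z^2+jiw),\qquad
  L_s(q)=(1-s)\,q+s\,(-iw+jz).
\end{gather*}

\begin{lem}
The maps $R_s$ and $L_s$ vanish only at $0$. The homotopy
\begin{gather*}
  F_s(q)=\sgn\bigl((L_s\circ R_s\circ L_s\circ R_s)(q)\bigr),
  \qquad q\in\Sph^3,\ s\in[0,1],
\end{gather*}
deforms $q^4$ to $\sgn\sigma(q)$.
\end{lem}

\begin{proof}
The claim about $R_0(q)=q^2$ is clear, so let $s>0$ and $R_s(q)=0$. As
$q^2=z^2-\abs{w}^2+j(z+\bar z)w$, the $j$-part of $R_s(q)$ is
$\bigl((1-s)(z+\bar z)+is\bigr)w$. The first factor has imaginary part $s$, and so
$w=0$. But then $R_s(q)=z^2$, and $z=0$. The map $L_s$ is complex linear in $(z,w)$
with determinant $(1-s)^2+is^2\neq0$.

Finally, $L_0\circ R_0$ is the squaring map, and $L_1\circ R_1$ sends $z+jw$ to
$w+jz^2$. Applying these maps twice gives $q^4$ and $\sigma(q)$, respectively.
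\end{proof}

\subsection{From $\sigma$ to $\rho$}\label{polarsec}
We first record when a formula in $v$ and $t$ defines a continuous function of
$b=ve^{it}\bar v$.

\begin{lem}\label{polar}
Let $X$ be a compact Hausdorff space and let
$f:X\times\Sph^3\times[0,\pi]\to\Sph^3$ be continuous. Suppose that
$f(p,v\lambda,t)=f(p,v,t)$ for all unit complex numbers $\lambda$, and that $f=1$
for $t\in\{0,\pi\}$. Then $(p,ve^{it}\bar v)\mapsto f(p,v,t)$ is a well defined
continuous map on $X\times\Sph^3$.
\end{lem}

\begin{proof}
The equation $\Real b=\cos t$ determines $t$. If $0<t<\pi$, the centralizer of
$e^{it}$ in $\Sph^3$ is the unit circle of $\C$, so $b$ determines $v$ up to a right
factor $\lambda$. Hence the map is well defined. It is continuous because
$(p,v,t)\mapsto(p,ve^{it}\bar v)$, a continuous surjection of compact Hausdorff
spaces, is a quotient map.
\end{proof}

By \eqref{weight} the lemma applies to the formula for $\rho$, with $X$ a point.

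\begin{lem}
For $b\in\Sph^3$ the segment from $\sigma(b)$ to $\rho(b)$ avoids $0$. Hence
\begin{gather*}
  F_{1+s}(b)=\sgn\bigl((1-s)\,\sigma(b)+s\,\rho(b)\bigr),\qquad s\in[0,1],
\end{gather*}
deforms $\sgn\sigma(b)$ to $\rho(b)$.
\end{lem}

\begin{proof}
Write $b=ve^{it}\bar v$ with $v=x+jy$. If $b$ is complex, we can take $v=1$ or
$v=j$. Then $\sigma(v)=v$, and $\rho(b)=b^2=\sigma(b)$.

Now suppose that $b$ is not complex. For any $q=z+jw$ we have
\begin{gather*}
  q\,i\,\bar q=i(\abs{z}^2-\abs{w}^2)+j\,2i\bar zw.
\end{gather*}
Thus $b$ has the $j$-part $2i\bar xy\sin t$, and so $\bar xy\neq0$ and
$\sin t\neq0$. The $j$-parts of $\sigma(b)$ and $\rho(b)$ are
\begin{gather*}
  -4\sin^2t\cdot(\bar xy)^2\qquad\text{and}\qquad
  \frac{2i\sin2t}{\abs{\sigma(v)}^2}\cdot(\bar xy)^2.
\end{gather*}
The first coefficient is real and nonzero, while the second lies in $i\R$. Therefore
$(1-s)\sigma(b)+s\rho(b)$ has nonzero $j$-part for $s<1$. For $s=1$ it is a unit
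quaternion.
\end{proof}

\section{The homotopy between $\sigma(a)\rho(b)\sigma(a)^{-1}$ and $\rho(aba^{-1})$}
\label{secK}

It remains to carry out Construction~\ref{consK}. Let $a$ and $v=x+jy$ be unit
quaternions, $t\in[0,\pi]$, and $s\in[0,1]$. Set
\begin{gather*}
  \xi=(1-s)\,\sigma(a)\sigma(v)+s\,\sigma(av)\in\HH,\qquad
  \zeta=s(1-s)\,y^4\in\C.
\end{gather*}
If $\xi$ had no zeros, $\xi e^{2it}\xi^{-1}$ would be the homotopy we want. We use
$\zeta$ to pass over the zeros, and put
\begin{gather*}
  Q=\xi\,\bigl(e^{2it}+j\zeta\sin t\bigr)\,\bar\xi+\abs{\zeta}.
\end{gather*}

\begin{lem}\label{nonzero}
The quaternion $Q$ is never zero. For $t\in\{0,\pi\}$ it is real and positive.
\end{lem}

\begin{proof}
If $\zeta=0$, then $s\in\{0,1\}$ or $y=0$. In the case $y=0$ we have
$\sigma(av)=\sigma(a)\sigma(v)$ by \eqref{weight}. So in every case $\xi$ is one of
the nonzero quaternions $\sigma(a)\sigma(v)$ and $\sigma(av)$. This shows that $\xi$
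and $\zeta$ have no common zero.

For $t\in\{0,\pi\}$ it follows that $Q=\abs{\xi}^2+\abs{\zeta}>0$. Let $0<t<\pi$. If
$\xi=0$, then $Q=\abs{\zeta}\neq0$. If $\zeta=0$, then $Q=\xi e^{2it}\bar\xi\neq0$.
If neither vanishes, then $e^{2it}+j\zeta\sin t$ is not real, and hence $Q$ is not
real.
\end{proof}

\begin{lem}
The formula
\begin{gather*}
  K_s(a,ve^{it}\bar v)=\sgn Q
\end{gather*}
defines a homotopy from $\sigma(a)\rho(b)\sigma(a)^{-1}$ to $\rho(aba^{-1})$.
\end{lem}

\begin{proof}
By Lemma~\ref{nonzero}, $\sgn Q$ is continuous in $(a,s,v,t)$ and equals $1$ for
$t\in\{0,\pi\}$. Replace $v$ by $v\lambda$, where $\lambda$ is a unit complex number.
Then $\xi$ becomes $\xi\lambda^2$ by \eqref{weight}, and $\zeta$ becomes
$\zeta\lambda^4$. Since $\lambda^2j=j\bar\lambda^2$, we have
\begin{gather*}
  \lambda^2\bigl(e^{2it}+j\zeta\lambda^4\sin t\bigr)\bar\lambda^2
  =e^{2it}+j\zeta\sin t,
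\end{gather*}
so $Q$ does not change. By Lemma~\ref{polar} with $X=\Sph^3\times[0,1]$, the map $K$
is well defined and continuous.

For $s\in\{0,1\}$ we have $\zeta=0$ and $\sgn Q=\xi e^{2it}\xi^{-1}$. Let
$b=ve^{it}\bar v$. At $s=0$, where $\xi=\sigma(a)\sigma(v)$, we obtain
$\sigma(a)\rho(b)\sigma(a)^{-1}$. At $s=1$, where $\xi=\sigma(av)$, we obtain
$\rho(aba^{-1})$, because $aba^{-1}=(av)e^{it}\,\overline{av}$.
\end{proof}

The Main Construction is now complete.

\begin{rem}
Two classical ideas lie behind these formulas. The map $\sigma$ covers a map of
degree $2$ on the base of the Hopf fibration and has degree $2$ on each fiber.
Fiberwise power maps of this kind are the tool with which Adams \cite{adams} proved
his conjecture for line bundles. The term $j\zeta\sin t$ pushes the closed loop
$e^{2it}$ away from $-1$. The contractibility of this loop is the reason why
$(v,t)\mapsto ve^{2it}\bar v$, twice the suspended Hopf map, is null-homotopic. An
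explicit form of that fact, taken from \cite{unitary}, is also the last step in
\cite{puttmann}.
\end{rem}

\section{The characteristic map of $\Syp(2)\to\Sph^7$}\label{secchar}

Let $\Sph^6$ be the unit sphere in $\Imag\HH\times\HH$. In the form found by Dur\'an
\cite{duran}, the characteristic map of $\Syp(2)\to\Sph^7$ is
\begin{gather*}
  \beta:\Sph^6\to\Sph^3,\qquad
  \beta(p,u)=-u\,e^{\pi p}\,u^{-1}\quad\text{for $u\neq0$},\qquad\beta(p,0)=1.
\end{gather*}
We relate it to the commutator by the substitution $a=\sgn u$, $b=-e^{\pi p}$ of
\cite[Section~6]{puttmann}.

Let $N_s$ be the null-homotopy of $[a,b^{12}]$ from Theorem~\ref{main},
reparametrized by $s\in[0,1]$. Then
\begin{gather*}
  \tilde N_s(a,b)=N_s(1,b)^{-1}\,N_s(a,b)\,N_s(a,1)^{-1}\,N_s(1,1)
\end{gather*}
is a null-homotopy of the same map, and it equals $1$ whenever $a=1$ or $b=1$.

\begin{cor}\label{char}
A null-homotopy of $\beta^{12}$ is given by
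\begin{gather*}
  (p,u,s)\mapsto\tilde N_s\bigl(\sgn u,-e^{\pi p}\bigr)\,e^{12(1-s)\pi p},
\end{gather*}
where the first factor is read as $1$ for $u=0$.
\end{cor}

\begin{proof}
If $u\to0$, then $\abs{p}\to1$ and $b=-e^{\pi p}\to1$. By compactness,
$\tilde N_s(a,b)\to1$ uniformly in $a$ and $s$, which proves continuity. For $u\neq0$
the value at $s=0$ is $[a,b^{12}]\,b^{12}=(aba^{-1})^{12}=\beta(p,u)^{12}$, and the
value at $s=1$ is $1$. By continuity the same holds for $u=0$.
\end{proof}

This homotopy can take the place of \cite[Theorem~2.7]{puttmann} in the construction
of the maps $\Sph^7\to\Syp(2)$ in \cite[Section~8]{puttmann}, from which the
applications mentioned in the introduction are derived.

\begin{thebibliography}{9}

\bibitem{adams}
J.\,F.~Adams, \emph{On the groups $J(X)$. I}, Topology \textbf{2} (1963), 181--195.

\bibitem{barros}
T.\,E.~Barros and A.~Rigas, \emph{The role of commutators in a non-cancellation
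phenomenon}, Math. J. Okayama Univ. \textbf{43} (2001), 73--93.

\bibitem{borelserre}
A.~Borel and J.-P.~Serre, \emph{Groupes de Lie et puissances r\'eduites de Steenrod},
Amer. J. Math. \textbf{75} (1953), 409--448.

\bibitem{duran}
C.\,E.~Dur\'an, \emph{Pointed Wiedersehen metrics on exotic spheres and
diffeomorphisms of $S^6$}, Geom. Dedicata \textbf{88} (2001), 199--210.

\bibitem{james}
I.\,M.~James, \emph{Multiplication on spheres. II}, Trans. Amer. Math. Soc.
\textbf{84} (1957), 545--558.

\bibitem{puttmann}
T.~P\"uttmann, \emph{On the commutator of unit quaternions and the numbers $12$ and
$24$}, arXiv:1101.5147 (2011).

\bibitem{unitary}
T.~P\"uttmann and A.~Rigas, \emph{Presentations of the first homotopy groups of the
unitary groups}, Comment. Math. Helv. \textbf{78} (2003), 648--662.

\bibitem{samelson}
H.~Samelson, \emph{Groups and spaces of loops}, Comment. Math. Helv. \textbf{28}
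(1954), 278--287.

\bibitem{whitehead}
G.\,W.~Whitehead, \emph{On mappings into group-like spaces}, Comment. Math. Helv.
\textbf{28} (1954), 320--328.

\end{thebibliography}

\end{document}
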